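\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[english]{babel}
\newtheorem{thm}{Theorem}
\newtheorem{crl}{Corollary}
\newtheorem{lm}{Lemma}
\newtheorem{st}{Statement}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rk}{Remark}
\def\Z{{\mathbb Z}}
\def\F{{\cal F}}
\def\M{{\cal M}}
\newcommand{\cs}{\mathbin{\#}}

\title{An Additive Projection from Virtual Knots to Classical Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Manturov constructed projections from virtual knots to classical knots
which act by deleting chords of Gauss diagrams. His conjecture that one
of them respects connected sums was recently disproved by Chernov and
Sadykov. We construct a canonical chord-deleting projection which
respects every connected sum.

The same projection controls isotopies: if two diagrams are connected
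through virtual diagrams with at most $N$ classical crossings, then their
projections are connected through classical diagrams with at most $N$
crossings. On the other hand, no chord-deleting projection takes each
Reidemeister move to a bounded number of moves.
\end{abstract}

\section{Introduction. Basic Notions}

Virtual knots are knots in thickened oriented surfaces up to
stabilization or, equivalently, Gauss diagrams up to Reidemeister moves.
Classical knots embed into virtual knots \cite{GPV,Kup}. Manturov
\cite[Theorem 4]{Ma}, using a construction of Nikonov (see also
\cite{Ni}), found a map in the opposite direction. He showed that every
Gauss diagram can be made classical by deleting chords, so that classical
diagrams are left untouched and the resulting knot depends only on the
initial virtual knot. His first step, which rests on Kuperberg's theorem
\cite{Kup}, finds a minimal genus diagram of the same knot inside any
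given diagram. Boden and Rushworth \cite{BR} extended this step to links.

We deal with two questions raised in \cite{Ma}. The first concerns
connected sums. Manturov conjectured that his projection $g$ takes
connected sums to connected sums, and Chernov and Sadykov \cite{CS} gave
a counterexample. This leaves the question whether \emph{some} projection
has this property. An additive map on knot types can be obtained from the
uniqueness of prime summands of virtual knots, due to Korablev and
Matveev (see \cite{Ko}). The difficulty is to realize an additive map by
deleting chords from an arbitrary diagram, in which the summands need not
be visible. We construct such a projection.

The second question concerns moves. The theorem of \cite{Ma} says that
equivalent diagrams have equivalent projections, but gives no control over
the classical isotopy, and \cite[Section 5]{Ma} explains why one should not
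expect a move to go to the same move. We show that the number of
crossings along an isotopy can be controlled with no loss, while the
number of moves replacing one move is unbounded for every projection.

The rest of this section recalls Gauss diagrams, band presentations and
parity. In Section 2 we state the main theorem and deduce it from two key
theorems, which are proved in Sections 3 and 4. Section 5 contains the
lower bound for the number of moves. The proofs use neither Kuperberg's
theorem nor prime decompositions of virtual knots. All knots are
oriented; links are not considered.

\subsection{Gauss Diagrams and Connected Sums}

By a \emph{diagram} we mean a Gauss diagram: an oriented circle with
finitely many signed directed chords, one for each classical crossing.
The number of chords of $D$ is $c(D)$. We write $D'\le D$, and call $D'$
a \emph{subdiagram} of $D$, if $D'$ is obtained from $D$ by deleting some
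chords (possibly none). A class of diagrams is \emph{hereditary} if it
is closed under passing to subdiagrams.

A \emph{chain} is a finite sequence of diagrams in which neighbours
coincide or differ by a Reidemeister move. The moves and the
identifications of diagrams are part of the data. The \emph{height} of a
chain is the largest number of chords in its diagrams.

A \emph{connected sum} $A\cs B$ is formed by cutting the circles of $A$
and $B$ at points other than chord ends and joining the two arcs into one
oriented circle. Its knot type depends on the diagrams and on the points.
For example, the non-classical Kishino knot is a connected sum of two
diagrams of the unknot \cite{KM}. A statement about $A\cs B$ refers to
every choice of the points. A connected sum of virtual knots means the
knot given by any connected sum of any of their diagrams.

For classical knots the connected sum is well defined. We use Schubert's
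theorem \cite{Sch}: every classical knot is a connected sum of prime
knots, which are unique up to order. In particular, classical summands
can be cancelled.

\subsection{Band Presentation}\label{band}

Thickening a diagram $D$ to a band surface and pasting discs to its
boundary gives a closed oriented surface $\Sigma(D)$ \cite{KK}. On this
surface $D$ is drawn without virtual crossings and all its faces are
discs; these properties determine $\Sigma(D)$. The \emph{genus} of $D$ is
the genus of $\Sigma(D)$. A diagram is \emph{classical} if it has genus
zero, so classical diagrams are regarded as drawn on the sphere. A
\emph{minimal genus diagram} is one of least genus among the diagrams of
its knot.

Let $D\to D'$ be a Reidemeister move with $c(D')\le c(D)$. Its monogon,
bigon or triangle is a face of $D$, so the move can be performed in a disc
of $\Sigma(D)$. This draws $D'$ on $\Sigma(D)$. There are two cases.

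\begin{itemize}
\item All faces of $D'$ are discs, so $\Sigma(D')=\Sigma(D)$. We call the
move and its inverse \emph{neutral}.

\item The move is a second Reidemeister move, and the faces at the two
ends of the bigon are the same face. After the move this face becomes an
annulus. We call the move \emph{destabilizing}. The core $\gamma$ of the
annulus misses $D'$, and it is non-separating because $D'$ is connected.
The genus drops by one.
\end{itemize}

An identification of two copies of a diagram also counts as a neutral
move. A chain is \emph{neutral} if all its moves are neutral.

\subsection{Parity}\label{parity}

The \emph{parity group} of $D$ is
$$G(D)=H_1(\Sigma(D);\Z_2)/\langle[D]\rangle,$$
see \cite{IMN} and \cite[Section 4]{Ma}. It vanishes exactly when $D$ is
classical. The oriented smoothing at a chord $a$ splits $D$ into two
\emph{halves}. They have the same image $[a]\in G(D)$, called the
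\emph{class} of $a$. We need two standard facts.

\begin{itemize}
\item[(G1)] The classes of the chords span $G(D)$.

\item[(G2)] When a Reidemeister move is performed in $\Sigma(D)$, the
chords present both before and after the move keep their classes. The
classes of the one, two or three chords taking part in the move have sum
zero.
\end{itemize}

Indeed, the halves and the whole curve generate the homology of the graph
of $D$. The boundary of a face is, modulo the whole curve, the sum of
halves taken at its corners.

Two chords are \emph{linked} if their ends alternate. A chord is
\emph{odd} if it is linked with an odd number of chords, and a diagram is
\emph{even} if it has no odd chords. The number of chords linked with $a$
is, modulo two, the intersection number of $D$ with a half at $a$. Hence
$D$ is even if and only if $[D]=0$ in $H_1(\Sigma(D);\Z_2)$, that is, if
and only if its faces have a checkerboard colouring. Classical diagrams
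are even.

Let $e(D)$ be the even diagram obtained by deleting all odd chords and
repeating this until none are left. If $D$ and $D'$ differ by a
Reidemeister move, then $e(D)$ and $e(D')$ coincide or differ by a
Reidemeister move, since this is true for one round of deletion
\cite{MaP}, \cite[Theorem 3]{Ma}. Chords from different summands are not
linked, so
$$e(A\cs B)=e(A)\cs e(B),$$
and $A\cs B$ is even if and only if $A$ and $B$ are.

\begin{lm}\label{sum}
If $A$ and $B$ are even, then $\Sigma(A\cs B)=\Sigma(A)\cs\Sigma(B)$ and
$G(A\cs B)=G(A)\oplus G(B)$. A chord $a$ of $A$ has class $([a],0)$, and a
chord $b$ of $B$ has class $(0,[b])$.
\end{lm}

\begin{proof}
Remove small discs around the two summation points and glue the surfaces.
By the checkerboard colouring, the faces on the two sides of a summation
point are distinct. So the two new faces each consist of two discs glued
along an arc, and the glued surface is $\Sigma(A\cs B)$. Since all three
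diagrams are even, their parity groups are the homology groups of their
surfaces. Finally, every chord has a half avoiding the summation point.
\end{proof}

\section{Statements of Main Results}

Our main result is the following theorem. Properties 1--4 are those of
Manturov's theorem; properties 5 and 6 are the new ones.

\begin{thm}\label{main}
To every diagram $D$ one can assign a classical diagram $\bar D$ so that:
\begin{enumerate}
\item $\bar D\le D$.

\item $\bar D=D$ exactly when $D$ is classical.

\item The classical knot represented by $\bar D$ depends only on the
virtual knot $K$ represented by $D$. We denote it by $P(K)$.

\item Every classical knot equals $P(K)$ for some non-classical $K$.

\item For every connected sum of virtual knots,
$$P(K_1\cs K_2)=P(K_1)\cs P(K_2).$$

\item If $D$ and $D'$ are joined by a chain of height at most $N$, then
$\bar D$ and $\bar D'$ are joined by a chain of classical diagrams of
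height at most $N$.
\end{enumerate}
The map $D\mapsto\bar D$ involves no choices, and it commutes with
reversing the orientation and with taking mirror images.
\end{thm}

Property 5 bounds the crossing number of a virtual connected sum.

\begin{crl}
Let $K$ be obtained from virtual knots $K_1,\dots,K_m$ by connected sums.
Then every diagram of $K$ contains a classical diagram of
$P(K_1)\cs\dots\cs P(K_m)$. In particular, if the $K_i$ are classical
alternating knots with crossing numbers $c_i$, then every diagram of $K$
has at least $c_1+\dots+c_m$ classical crossings.
\end{crl}

The first claim follows from properties 1 and 5. The second follows
because the classical crossing number is additive on alternating knots,
by the Kauffman--Murasugi--Thistlethwaite theorem \cite[Chapter 5]{Li}.
Note that the sums may be formed with virtual diagrams of the $K_i$, so
$K$ need not be classical.

Properties 2 and 6 give the next corollary.

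\begin{crl}
The least height of a chain joining two classical diagrams is the same
whether or not non-classical diagrams are allowed in the chain.
\end{crl}

Thus a hard diagram of the unknot \cite{Hard} needs exactly as many extra
crossings in the virtual theory as on the sphere.

One would like to go further and replace each move by one move, or at
least by boundedly many. This is impossible.

\begin{thm}\label{nogo}
There is a constant $k$ with the following property. Let $D\mapsto\bar D$
be any map from diagrams to classical diagrams with properties 1--3. Then
for every $n\ge1$ there are diagrams $D,D'$ with at most $12n+2k+4$
chords, differing by one Reidemeister move, such that every chain of
classical diagrams from $\bar D$ to $\bar D'$ has at least $(n-1)/k$
moves.
\end{thm}

Theorem \ref{main} follows from two key theorems. The first sharpens both
\cite[Theorem 5]{Ma} and, for knots, Kuperberg's uniqueness theorem.

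\begin{thm}\label{key1}
There is a map $r$ from diagrams to diagrams such that:
\begin{enumerate}
\item $r(D)\le D$ is a minimal genus diagram of the same knot as $D$, and
$r(D)=D$ if $D$ is a minimal genus diagram.

\item If $D$ and $D'$ are joined by a chain of height at most $N$, then
$r(D)$ and $r(D')$ are joined by a neutral chain of height at most $N$.
\end{enumerate}
Moreover, two minimal genus diagrams joined by a chain inside a hereditary
class are joined by a neutral chain inside that class.
\end{thm}

In particular, we get a proof by chord deletion that classical knots embed
into virtual knots. For braids, a proof of this kind is due to Manturov
\cite{MaB}. Nelson \cite{Ne} studied the opposite way of making a virtual
isotopy classical, by turning virtual crossings into classical ones.

\begin{thm}\label{key2}
There are a map $P$ from virtual knots to classical knots and a map $t$
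from minimal genus diagrams to diagrams such that:
\begin{enumerate}
\item $P$ fixes classical knots, and $P(K_1\cs K_2)=P(K_1)\cs P(K_2)$ for
every connected sum.

\item $t(D)\le D$, with equality exactly when $D$ is classical. The knots
of $D$ and $t(D)$ have the same image under $P$.

\item If minimal genus diagrams $D,D'$ differ by a Reidemeister move, then
$t(D)$ and $t(D')$ coincide or differ by a Reidemeister move.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of the Main Theorem (Theorem \ref{main})]
Put $T=t\circ r$. Then $T(D)\le D$, with equality exactly when $D$ is
classical. So the sequence $T^n(D)$ is constant for $n\ge c(D)$, and we
let $\bar D$ be its final value. This diagram is classical, and properties
1 and 2 hold.

The map $T$ preserves the value of $P$, and $P$ fixes classical knots.
Hence $\bar D$ represents $P(K)$, which gives properties 3 and 5.

Let $V$ be a diagram with two linked positive chords. Then $\bar V$ has at
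most one chord, so it represents the unknot. For a classical diagram $J$,
the projection of $V\cs J$ therefore represents the knot of $J$. The sum
of the signs of the odd chords is a knot invariant \cite{Ka}. It equals
$2$ for $V\cs J$, so this knot is not classical. This gives property 4.

Suppose $D$ and $D'$ are joined by a chain of height at most $N$. By
Theorem \ref{key1}, $r(D)$ and $r(D')$ are joined by a chain of minimal
genus diagrams of height at most $N$. Applying $t$ to it, we join $T(D)$
to $T(D')$ with height at most $N$. After $N$ repetitions we have such a
chain from $\bar D$ to $\bar D'$. The map $r$ fixes both of its ends, so
Theorem \ref{key1} replaces it by a neutral chain of height at most $N$.
All diagrams of that chain have genus zero. This gives property 6.

Finally, $r$ and $t$ will be defined without choices in terms of moves,
connected sums, numbers of chords and classes of chords. Reversal and
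mirror images preserve all of these.
\end{proof}

\begin{rk}
The counterexample of \cite{CS} is a connected sum of the trefoil with two
copies of a non-classical diagram with three chords. Manturov's map $g$
sends it to the unknot. The projection of the three-chord diagram has at
most two chords and is trivial, so $P$ sends this sum to the trefoil.
\end{rk}

\begin{rk}
The definition of $t$ refers to infinitely many chains. We make no claim
about algorithms for computing $\bar D$.
\end{rk}

\section{Descents and the Proof of Theorem \ref{key1}}

A curve along which a knot can be destabilized defines a parity, and
deleting the chords which are odd for this parity does not change the
knot. This idea is from \cite[Section 3.1]{Ma}; see also \cite{BR}. We
shall use at once all the curves that can be reached at the least possible
height. This removes the choices and allows an induction on the height.

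\subsection{Two Settings}

For connected sums we shall need one more move.

\begin{dfn}
A \emph{transfer} replaces a connected sum of even diagrams $A$ and $B$ by
a connected sum of the same diagrams formed at other points.
\end{dfn}

By Lemma \ref{sum}, a transfer preserves the genus and induces an
isomorphism of parity groups preserving the classes of all chords. We
count transfers as neutral moves.

The arguments of this section work in each of the following two settings.
In both, $U$ is a subspace of the dual space $G(D)^*$.

\begin{itemize}
\item[(I)] Diagrams belong to a fixed hereditary class $\F$, and moves are
Reidemeister moves. The diagram $D_U$ consists of those chords $a$ of $D$
for which $u([a])=0$ for all $u\in U$.

\item[(II)] Diagrams are even, and moves are Reidemeister moves between
even diagrams and transfers. The diagram $D_U$ is obtained by keeping the
same chords as in (I) and then applying $e$.
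\end{itemize}

Fix one setting. Chains are now formed from the diagrams and moves of this
setting. A neutral chain identifies the parity groups of all its diagrams,
and we use the same letter for corresponding subspaces of their duals.

\begin{lm}\label{proj}
\begin{enumerate}
\item $D_0=D$, and $c(D_U)<c(D)$ if $U\ne0$.

\item If $D$ and $D'$ differ by a neutral move, then $D_U$ and $D'_U$
coincide or differ by a move, not necessarily neutral. It is a
Reidemeister move if the initial move is one.
\end{enumerate}
\end{lm}

\begin{proof}
The first claim follows from (G1). For the second, corresponding chords of
$D$ and $D'$ are kept or deleted together. By (G2), the two chords of a
second Reidemeister move are kept or deleted together, and if two chords
of a third move are kept, then so is the remaining one. If all chords of a
Reidemeister move are kept, we get the same move; in the other cases the
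subdiagrams coincide. For a transfer, the subdiagrams are connected sums
of the same two diagrams. In setting (II) we then apply $e$, which
respects both Reidemeister moves and connected sums.
\end{proof}

\subsection{Descents}

\begin{dfn}
A \emph{descent} from $D$ is a chain $D=Z_0,\dots,Z_m,Z_{m+1}$, $m\ge0$,
whose last move is destabilizing and whose other moves are neutral. Its
\emph{class} $\alpha\in G(Z_m)^*=G(D)^*$ is the intersection number with
the curve $\gamma$ of the last move. A diagram with no descents is
\emph{irreducible}.
\end{dfn}

The curve $\gamma$ misses $Z_{m+1}$ drawn on $\Sigma(Z_m)$. Hence $\alpha$
is well defined on $G(Z_m)$ and vanishes on all chords of $Z_{m+1}$. Since
$\gamma$ is non-separating, $\alpha\ne0$. By (G1) and (G2), $\alpha$ equals
$1$ on the two chords removed by the last move. Thus
\begin{equation}\label{last}
(Z_m)_{\langle\alpha\rangle}=Z_{m+1}.
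\end{equation}

\begin{lm}\label{zigzag}
Let $U\subset G(D)^*$, and let $U'$ be spanned by $U$ and the classes of
some descents from $D$. Then $D_U$ and $D_{U'}$ are joined by a chain. If
$U\ne0$, $c(D)\le N$, and these descents have height at most $N$, then the
chain can be chosen of height at most $N-1$.
\end{lm}

\begin{proof}
As $G(D)^*$ is finite, it suffices to treat $U'=U+\langle\alpha\rangle$,
where $\alpha$ is the class of one descent $Z_0,\dots,Z_{m+1}$. Let $Y_U$
be obtained from $Z_{m+1}$ by the rule defining $D_U$, but with the
classes of chords taken in $G(Z_m)$. As in Lemma \ref{proj}, the diagrams
$(Z_m)_U$ and $Y_U$ coincide or differ by a move. Since $\alpha$ vanishes
on all chords of $Z_{m+1}$, we have $Y_U=Y_{U'}$. So
$$(Z_0)_U,\ \dots,\ (Z_m)_U,\quad Y_U=Y_{U'},\quad
(Z_m)_{U'},\ \dots,\ (Z_0)_{U'}$$
is a chain. Its middle term has at most $c(Z_m)-2$ chords. If $U\ne0$,
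each of its other terms has fewer chords than the corresponding $Z_i$.
\end{proof}

If $D$ has a descent, let $w(D)$ be the least height of a descent from
$D$. Let $W(D)\ne0$ be the span of the classes of all descents from $D$ of
height $w(D)$, and put
$$\rho(D)=D_{W(D)}.$$
If $D$ is irreducible, put $\rho(D)=D$. By Lemma \ref{proj}, the sequence
$\rho^n(D)$ stabilizes at an irreducible diagram $r(D)\le D$. By Lemma
\ref{zigzag} with $U=0$, it is joined to $D$ by a chain. Clearly
$r(\rho(D))=r(D)$.

\begin{st}\label{retract}
In either setting, if $D$ and $D'$ are joined by a chain of height at most
$N$, then $r(D)$ and $r(D')$ are joined by a neutral chain of height at
most $N$.
\end{st}

\begin{proof}
We use induction on $N$; the case $N=0$ is trivial. It suffices to treat
diagrams $D,D'$ with at most $N$ chords which differ by one move.

Suppose first that the move is not neutral. We may assume that $D\to D'$
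is destabilizing. This move is a descent of height $c(D)$, so
$w(D)=c(D)\le N$ and its class $\alpha$ lies in $W(D)$. By (\ref{last})
and Lemma \ref{zigzag}, the diagram $D'=D_{\langle\alpha\rangle}$ is
joined to $\rho(D)$ by a chain of height at most $N-1$. The induction
hypothesis applied to this chain gives the claim.

Now suppose that the move is neutral. Prefixing this move or its inverse
turns a descent from either diagram into a descent from the other, with
the same class. The height does not change if it was at least $N$, and it
stays at most $N$ if it was at most $N$. If $D$ is irreducible, then so is
$D'$, and the move itself is the required chain. Otherwise there are two
cases.

\emph{Case 1: $w(D)>N$ and $w(D')>N$.} Then prefixing preserves the
heights of all descents. Hence $w(D)=w(D')$ and $W(D)=W(D')$. By Lemma
\ref{proj}, $\rho(D)$ and $\rho(D')$ have at most $N-1$ chords, and they
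coincide or differ by a move.

\emph{Case 2: $w(D)\le N$ and $w(D')\le N$.} Put $W=W(D)$ and $W'=W(D')$.
Both spaces are nonzero, and both are spanned by classes of descents from
$D$ of height at most $N$. By Lemma \ref{zigzag}, each of $D_W$ and
$D_{W'}$ is joined to $D_{W+W'}$ with height at most $N-1$. By Lemma
\ref{proj}, $D_{W'}$ is joined to $D'_{W'}$ with height at most $N-1$.

In both cases $\rho(D)$ and $\rho(D')$ are joined by a chain of height at
most $N-1$, and the induction hypothesis completes the proof.
\end{proof}

\subsection{The Proof of Theorem \ref{key1}}

Take setting (I) with $\F$ the class of all diagrams. A descent lowers the
genus, so every minimal genus diagram is irreducible and is fixed by $r$.
Given $D$, let $D'$ be a minimal genus diagram of the same knot. By
Statement \ref{retract}, $r(D)$ is joined to $r(D')=D'$ by a neutral
chain. Hence $r(D)$ has minimal genus too. This proves the first claim,
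and the second is Statement \ref{retract}.

For the last claim, apply Statement \ref{retract} with $\F$ equal to the
given hereditary class. Minimal genus diagrams are irreducible in this
setting as well.\qed

\section{Connected Sums and the Proof of Theorem \ref{key2}}

In this section we work in setting (II). We write $A\approx B$ if $A$ and
$B$ are joined by a chain in this setting, and we put
$$h(A)=A_{G(A)^*}.$$
This is the parity step of Manturov's map $g$, followed by $e$. By Lemma
\ref{sum}, for $U\subset G(A)^*$ and $V\subset G(B)^*$ we have
\begin{equation}\label{split}
(A\cs B)_{U\oplus V}=A_U\cs B_V,\qquad h(A\cs B)=h(A)\cs h(B).
\end{equation}
So $h$ is additive, but Lemma \ref{proj} gives its invariance only under
neutral moves. We need a class of diagrams which is closed under connected
sums and on which neutral moves suffice.

\subsection{Rigid Diagrams}

\begin{lm}\label{carry}
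Let $X$ be even. A chain from $A$ to $A'$ gives a chain from $A\cs X$ to
$A'\cs X$. If the first chain is neutral, so is the second, and it acts on
$G(A)\oplus G(X)$ as the first chain on $G(A)$ and as the identity on
$G(X)$. A descent from $A$ of class $\alpha$ gives a descent from $A\cs X$
of class $(\alpha,0)$.
\end{lm}

\begin{proof}
Before each Reidemeister move, transfer $X$ to a point outside the disc of
the move. Before a transfer of $A_1\cs A_2$, attach $X$ to a point of
$A_1$ other than the old and the new summation points; the move is then a
transfer of $(A_1\cs X)\cs A_2$. The claims about neutrality and classes
follow from Lemma \ref{sum}.
\end{proof}

Thus the $\approx$-classes form a commutative monoid under connected sum.

\begin{dfn}
Even diagrams $A$ and $B$ are \emph{stably equivalent}, $A\simeq B$, if
$A\cs J\approx B\cs J$ for some classical diagram $J$. The stable classes
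form a commutative monoid $\M$, and we write $\{A\}$ for the class of $A$.

For classical $J$ we have $G(A\cs J)=G(A)$. Let $S(A)\subset G(A)^*$ be
the span of the classes of all descents from $A\cs J$, over all classical
$J$. We call $A$ \emph{rigid} if $S(A)=0$, that is, if $A\cs J$ is
irreducible for every classical $J$.
\end{dfn}

\begin{lm}\label{stable}
\begin{enumerate}
\item A neutral chain from $A$ to $A'$ identifies $S(A)$ with $S(A')$.

\item $A_{S(A)}\simeq A$. Every even diagram is stably equivalent to a
rigid subdiagram.

\item Classical diagrams are rigid. Two of them are stably equivalent if
and only if they represent the same classical knot.
\end{enumerate}
\end{lm}

\begin{proof}
The first claim follows from Lemma \ref{carry} by prefixing descents.

For the second, choose descents from $A\cs J_1,\dots,A\cs J_m$ whose
classes span $S(A)$, and put $J=J_1\cs\dots\cs J_m$. By Lemma
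\ref{carry}, all these classes come from descents from $A\cs J$. Lemma
\ref{zigzag} and (\ref{split}) give $A\cs J\approx A_{S(A)}\cs J$. If $A$
is not rigid, then $A_{S(A)}$ has fewer chords than $A$, so iteration
leads to a rigid diagram.

For the third, a diagram of genus zero has no descents. So classical
diagrams are rigid. Suppose $J_1\cs J\approx J_2\cs J$, with all three
diagrams classical. Both sides are irreducible, so Statement \ref{retract}
joins them by a neutral chain. This chain consists of Reidemeister moves
on the sphere and of transfers, whose summands are classical by Lemma
\ref{sum}. Neither kind of move changes the classical knot. By Schubert's
theorem, $J_1$ and $J_2$ represent the same knot. The converse follows
from Reidemeister's theorem.
\end{proof}

We may therefore regard the monoid of classical knots as a submonoid of
$\M$.

\subsection{Sums of Rigid Diagrams}

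\begin{lm}\label{drop}
If $D$ is irreducible and $0\ne U\subset G(D)^*$, then $D_U\not\approx D$.
\end{lm}

\begin{proof}
Among the diagrams joined to $D$ by neutral chains, choose $D'$ with the
fewest chords, and carry $U$ to $D'$ along such a chain. Suppose
$D_U\approx D$. Then $D'_U\approx D$ by Lemma \ref{proj}. By Statement
\ref{retract}, the diagram $r(D'_U)$ is joined to $r(D)=D$ by a neutral
chain, where $r$ is the map of setting (II). But
$c(r(D'_U))\le c(D'_U)<c(D')$, a contradiction.
\end{proof}

\begin{lm}\label{rigidsum}
A connected sum of rigid diagrams is rigid.
\end{lm}

\begin{proof}
Let $A$ be rigid. We prove the following two claims for every even diagram
$X$, by induction on $c(X)$.
\begin{itemize}
\item[(a)] If $(\alpha,\beta)\in G(A)^*\oplus G(X)^*$ is the class of a
descent from $A\cs X$, then $\alpha=0$.

\item[(b)] If $0\ne U\subset G(A)^*$, then $A_U\cs X\not\approx A\cs X$.
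\end{itemize}
Assume both claims for even diagrams with fewer chords than $X$.

We first prove (a). If $X$ is classical, there are no descents, since $A$
is rigid. Otherwise $c(h(X))<c(X)$. Apply Lemma \ref{zigzag} to the
subspace $0\oplus G(X)^*$ and the given descent. Together they span
$\langle\alpha\rangle\oplus G(X)^*$, so by (\ref{split})
$$A\cs h(X)\approx A_{\langle\alpha\rangle}\cs h(X).$$
Claim (b) for $h(X)$ forces $\alpha=0$.

Now we prove (b). If $A\cs X$ is irreducible, apply Lemma \ref{drop} to
the subspace $U\oplus0$. Otherwise $A\cs X$ has a descent. By (a), its
class is $(0,\beta)$ with $\beta\ne0$. Put $X'=X_{\langle\beta\rangle}$,
so that $c(X')<c(X)$. Lemma \ref{zigzag}, applied to the subspaces $0$ and
$U\oplus0$, gives
$$A\cs X\approx A\cs X',\qquad A_U\cs X\approx A_U\cs X'.$$
Hence (b) for $X$ follows from (b) for $X'$. This completes the induction.

Finally, let $A$ and $B$ be rigid and let $J$ be classical. By (a) with
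$X=B\cs J$, the class of a descent from $A\cs B\cs J$ vanishes on $G(A)$.
By symmetry it vanishes on $G(B)$. But the class of a descent is nonzero,
so there are no descents.
\end{proof}

\subsection{The Proof of Theorem \ref{key2}}

Define $\eta\colon\M\to\M$ by
$$\eta\{A\}=\{h(A)\}\qquad\mbox{for rigid }A.$$
Every stable class has a rigid representative by Lemma \ref{stable}. To
see that $\eta$ is well defined, let $A$ and $B$ be rigid, and let
$A\cs J\approx B\cs J$ with $J$ classical. Both sides are irreducible, so
Statement \ref{retract} joins them by a neutral chain. Apply Lemma
\ref{proj} to this chain and to the whole dual space. By (\ref{split}) we
get $h(A)\cs J\approx h(B)\cs J$, as required.

By Lemma \ref{rigidsum} and (\ref{split}), $\eta$ is a homomorphism of
monoids. It fixes the classical knots. Let $D$ be even, and let $A\le D$
be rigid with $A\simeq D$. Either $A$ is classical, or
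$c(h(A))<c(A)\le c(D)$. By induction on $c(D)$, the class $\eta^n\{D\}$ is
a classical knot for $n\ge c(D)$, and it is the same for all such $n$. For
a virtual knot $K$ with an arbitrary diagram $D$, put
$$P(K)=\eta^n\{e(D)\},\qquad n\ge c(D).$$
Since $e$ respects Reidemeister moves, this does not depend on $D$. The
map $P$ fixes classical knots. It is additive, because $e$ respects
connected sums and $\eta^n$ is a homomorphism. This proves the first claim
of the theorem.

For a minimal genus diagram $D$, put
$$t(D)=\begin{cases}
e(D)&\mbox{if $D$ is not even,}\\
D_{S(D)}&\mbox{if $D$ is even but not rigid,}\\
h(D)&\mbox{if $D$ is rigid.}
\end{cases}$$
In the first two cases $D$ is not classical, and at least one chord is
deleted. In the third case a chord is deleted exactly when $G(D)\ne0$,
that is, when $D$ is not classical. The value of $P$ is preserved: in the
first case by its definition, in the second by Lemma \ref{stable}, and in
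the third because $\{h(D)\}=\eta\{D\}$. This proves the second claim.

A Reidemeister move between minimal genus diagrams $D$ and $D'$ is
neutral. It preserves the homology class of the curve, and hence evenness.
For even diagrams it identifies $S(D)$ with $S(D')$, by Lemma
\ref{stable}. So $D$ and $D'$ fall under the same case of the definition
of $t$. The third claim now follows from Section \ref{parity} in the first
case and from Lemma \ref{proj} in the other two.\qed

\section{The Obstruction to Bounding the Number of Moves}

Here we prove Theorem \ref{nogo}. As in \cite[Section 5]{Ma}, we start
from two second Reidemeister moves which cannot both be made in the plane.
We then insert many trefoils, so that giving up either move becomes
expensive.

\subsection{The Diagrams}

Take a round circle. Push one finger along the horizontal diameter over
the opposite side of the circle, and push another in the same way along
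the vertical diameter. Let the fingers cross each other virtually. We get
a diagram $C$ with the cyclic word
$$x\,x'\,y\,y'\,x'\,x\,y'\,y.$$
The second finger joins two different faces of the classical diagram
created by the first. So $C$ has four crossings and four faces, and its
genus is one.

Let $\tau_+$ be the standard diagram of the trefoil with three positive
crossings, cut at a point. Let $\tau_-$ be obtained from it by switching
the crossings. For $0\le a,b\le n$, let $D(a,b)$ be the following connected
sum of $C$ with $4n$ trefoils:
$$x\;\tau_+^{\,a}\;x'\,y\,y'\,x'\,x\,y'\;\tau_-^{\,b}\;y\;
\tau_-^{\,2n-b}\;\tau_+^{\,2n-a}.$$
It has $12n+4$ chords. Changing $a$ or $b$ by one amounts to pulling one
small trefoil through one crossing. This takes at most $k$ Reidemeister
moves, for an absolute constant $k\ge1$. The intermediate diagrams have at
most $12n+2k+4$ chords.

One second Reidemeister move removes $y,y'$ from $D(n,0)$ and leaves a
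classical diagram $B_+$. Similarly, one move removes $x,x'$ from $D(0,n)$
and leaves a classical diagram $B_-$. All these diagrams therefore
represent the classical connected sum $K_n$ of $2n$ right and $2n$ left
trefoils.

\begin{lm}\label{subd}
A classical subdiagram of $D(a,b)$ representing $K_n$ contains all chords
of the trefoils. Its other chords lie either all in $\{x,x'\}$ or all in
$\{y,y'\}$.
\end{lm}

\begin{proof}
Such a subdiagram is a connected sum of a subdiagram $C'\le C$ and
subdiagrams of the trefoils. It is even, so all these summands are even,
and then they are classical by Lemma \ref{sum}.

In $C$, each of $x,x'$ is linked with each of $y,y'$, and no other pairs
are linked. If $C'$ met both pairs, evenness would force $C'=C$, which is
not classical. So $C'$ lies in one pair and represents the unknot. A
proper classical subdiagram of a trefoil also represents the unknot. By
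Schubert's theorem, all $4n$ trefoils are kept whole.
\end{proof}

\subsection{The Proof of Theorem \ref{nogo}}

We bound the number of moves by quantities which change little under one
move, a standard method (compare \cite{HN}). Give the faces of a classical
diagram an Alexander numbering, so that the number on the left of each
edge exceeds the number on its right by one. It is unique up to adding a
constant. The corners at a crossing have numbers $i-1,i,i+1,i$, and we
call $i$ the \emph{level} of the crossing. Let $\Phi_+$ be the largest
number of positive crossings having a common level, and define $\Phi_-$ in
the same way for negative crossings. A Reidemeister move on the sphere
does not affect the numbering outside its disc. Hence it changes each of
$\Phi_\pm$ by at most $3$.

The three crossings of a copy of $\tau_+$ have the same level. This level
differs by a fixed constant from the number on the left of the edge into
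which the copy is inserted. So consecutive copies have equal levels, and
copies separated by exactly one chord end have levels differing by one.

Let $E$ be the projection of $D(n,b)$. By properties 1--3 it is a classical
subdiagram representing $K_n$, so Lemma \ref{subd} applies. If $E$ contains
$x$, the positive trefoils form two groups of $n$ on different levels.
Otherwise all $2n$ of them are consecutive. Thus
$$\Phi_+(E)\le3n+2\ \mbox{ if $E$ contains $x$},\qquad
\Phi_+(E)\ge6n\ \mbox{ otherwise}.$$
In the same way $\Phi_+(B_+)\le3n+2$, and $B_+$ is its own projection.

Suppose the theorem fails for $n$. Then the projections of neighbouring
terms of the sequence
$$B_+,\ D(n,0),\ D(n,1),\ \dots,\ D(n,n)$$
are joined by fewer than $n-1$ classical moves. Their values of $\Phi_+$
differ by less than $3n-3$, which is too little to pass from at most
$3n+2$ to at least $6n$. Hence the projection of $D(n,n)$ contains $x$.

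The same argument, applied to $\Phi_-$ and the sequence
$$B_-,\ D(0,n),\ D(1,n),\ \dots,\ D(n,n),$$
shows that the projection of $D(n,n)$ contains $y$. This contradicts Lemma
\ref{subd}.\qed

\end{document}
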